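% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoBlackBoxes
\topmatter
\title ``Affine'' Hecke algebras of Kac-Moody groups, via Euler characteristics \endtitle
\rightheadtext{``Affine'' Hecke algebras via Euler characteristics}
\endtopmatter
\document

\define\flag{\Cal B}
\define\aff{\widehat{H}}
\define\CO{\Cal O}
\define\cstar{{\bold C^*}}
\define\barC{\bar{C}}

In this paper we give a short proof of the theorem of Garland and Grojnowski \cite{GG, 4.5}. Let $\Lambda$ be the union of the conormal bundles to the Schubert cells in the flag variety of a symmetrisable Kac-Moody group. The theorem says that $K^{T\times\cstar}(\Lambda)$ is the regular representation of the ``affine'' Hecke algebra $\aff$. For a loop group, $\aff$ is Cherednik's algebra \cite{C}.

The proof consists in writing down the inverse map. Restrict a class $x$ to the zero section, twist by a line bundle $\CO(\lambda)$, and take the Euler characteristic. As a function of $e^\lambda$, this is an operator $\Phi(x)$ on Laurent polynomials, and it turns out to be an element of $\aff$ acting in its polynomial module. Reduced words give classes which span the $K$-group and which $\Phi$ sends to a basis of $\aff$. So $\Phi$ is bijective.

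The finite dimensional prototype of the theorem is due to Kazhdan and Lusztig \cite{KL}. In \cite{GG} the Hecke relations are imported from mixed Hodge modules, using the decomposition theorem and the behaviour of the associated graded under correspondences. The Bernstein relation, the invertibility of the transition maps in the limit defining the $K$-group, and their compatibility with the Hecke operators each need a separate argument. For loop groups, Varagnolo and Vasserot \cite{VV, 2.5.6}, following \cite{V}, construct a convolution ring on an ind-scheme of infinite type, and identify it with Cherednik's algebra by concentration at the torus fixed points; see also \cite{Cr}.

Our proof uses no Hodge modules, no convolution ring, no fixed point theorem, and only the right exact part of the localisation sequence. No relation is checked on sheaves. The relations, and both statements about transition maps, are read off at the end from the injectivity of $\Phi$. From \cite{GG} we take only definitions.

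The ingredients are old. Comparison with the polynomial module goes back to Lusztig \cite{L}. The closest argument is that of Chriss and Ginzburg \cite{CG, 7.6} in finite type, who also build generators along reduced words, but who prove separately that the geometric side acts faithfully. Turning a class on a Schubert variety into an operator by Euler characteristics is the idea of Demazure's character formula \cite{D}; see \cite{KK} for Kac-Moody groups. The operator which appears on the zero section is familiar from \cite{L} and \cite{AMSS}. What we add is that $\Phi$ makes sense on each finite dimensional approximation to $\Lambda$, and that there spanning alone forces it to be injective.

\head
1. Notation
\endhead

1.1

Let $\frak g$ be a symmetrisable Kac-Moody algebra with linearly independent simple roots, $W$ its Weyl group, and $\flag=G/B$ Kashiwara's flag scheme \cite{K}. Let $X$ be the weight lattice, or any sublattice containing the roots, and let $T$ be the torus with character group $X$. (Sublattices allow us to drop the centre, as one does for Cherednik's algebra.) The group $W$ acts faithfully on the root lattice, and so on $X$. The letter $s$ always denotes a simple reflection, and $\alpha$ its simple root.

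Put $A=\bold Z[q,q^{-1}]$ and $R=A[X]$. The Hecke algebra $H$ has $A$-basis $T_w$, $w\in W$, with $(T_s+1)(T_s-q)=0$, and $T_sT_w=T_{sw}$ if $sw>w$. The algebra $\aff$ is $H\otimes_AR$, with $H$ and $R$ as subalgebras and
$$ fT_s-T_s\,{}^s\!f=(q-1)\frac{f-{}^s\!f}{1-e^{-\alpha}},\qquad f\in R. \tag1$$
We work over $\bold Z$; tensoring with $\bold C$ gives the coefficients used in \cite{GG}.

1.2

An {\it ideal} is a nonempty finite subset $F\subset W$ closed downwards in the Bruhat order. If $F$ is an ideal, so is $F\cup Fs$. Let $\CO(\lambda)$ be the line bundle on $\flag$ induced from the character $-\lambda$ of $B$. We use the following standard facts \cite{K}, \cite{KT1}, \cite{KT2, \S\S4,5}, \cite{KS, \S\S2,3}.

(a) The Schubert cell $\flag_w=BwB/B$ is $T$-isomorphic to a representation of $T$. For an ideal $F$, the union $\flag_F=\bigcup_{w\in F}\flag_w$ is a projective variety, on which $B$ acts through an algebraic group. It lies in the $B^-$-stable open set $\flag^F=\bigcup_{w\in F}wU^-B/B$.

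(b) The projection $r:\flag\to G/P_s$ is a $B^-$-equivariant $\bold P^1$-bundle of separated schemes. The degree of $\CO(\lambda)$ on its fibres is $\langle\lambda,\alpha^\vee\rangle$, and its relative canonical bundle is $\omega=\CO(-\alpha)$.

(c) If $v<vs$, then $r$ maps $\flag_v$ isomorphically onto its image, and $r^{-1}r(\flag_v)=\flag_v\sqcup\flag_{vs}$. If $Fs=F$, then $\flag_F$ and $\flag^F$ are unions of fibres of $r$.

1.3

We recall the approximations of \cite{KT1, 2.2}. Let $U_a^-$ be the normal subgroup of $U^-$ given by the negative roots of height at least $a$. Take ideals $F\subseteq E$, and put $Y=\flag^E$. For all large $a$, the map
$$Y\to Y_a=U_a^-\backslash Y$$
is a locally trivial principal bundle over a smooth separated $T$-variety, and restricts to a closed immersion of $\flag_F$.

Indeed, $Y$ is covered by finitely many charts $(U^-\cap wU^-w^{-1})\times\flag_w$, and for large $a$ the group $U_a^-$ lies in the first factor of each. The coordinate ring of $\flag_F$ in a chart is finitely generated, so is reached at a finite stage. Finally, since $Y$ is separated, so is $Y_a$ for large $a$ \cite{TT, C.7}.

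We call such a $Y_a$ a {\it model} for $F$. It is also a model for every smaller ideal, and the bundles $\CO(\lambda)$ descend to it. If $Y\subseteq Y'$ and $a\geq b$, there is a smooth {\it transition map} $p:Y_a\to Y'_b$. It is the identity on $\flag_F$, and $p^*\CO(\lambda)=\CO(\lambda)$.

If $Fs=F$ and $Es=E$, the same chart argument applies to $r(\flag_F)\subset r(Y)$. So for large $a$ the map $r$ descends to a $\bold P^1$-bundle
$$r:Y_a\to U_a^-\backslash r(Y),$$
which still satisfies (b), and satisfies (c) for the cells of $\flag_F$. We call these models {\it $s$-stable}. When $Fs=F$, every model for $F$ receives a transition map from an $s$-stable one: take $E=F$ and $a$ large.

\head
2. The polynomial module
\endhead

2.1

Let each $T_s$ act on $A$ by $q$, and identify $R$ with the right $\aff$-module $A\otimes_H\aff$. Write the action as $f\cdot h$. Then $R$ acts on itself by multiplication. For $C_s=T_s+1$, relation (1) gives
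$$ f\cdot C_s=\frac{(q-e^{-\alpha})f+(1-qe^{-\alpha})\,{}^s\!f}{1-e^{-\alpha}}
=\Delta_s\bigl((q-e^{-\alpha})f\bigr), \tag2$$
where $\Delta_sf=(f-e^{-\alpha}\,{}^s\!f)/(1-e^{-\alpha})$ is the Demazure operator.

For each $w\neq1$ choose, once and for all, a factorisation $w=vs$ with $v<w$. Define $c_1=1$ and $c_w=C_sc_v$. Then $c_w$ is $T_{w^{-1}}$ plus terms of smaller length, so
$$\aff=\bigoplus_{w\in W}c_wR.$$

\proclaim{Lemma 2.2} The $\aff$-module $R$ is faithful.
\endproclaim
\demo{Proof}
By (2) and induction, $f\cdot c_w=\sum_u b_{w,u}\,{}^u\!f$, with coefficients in the fraction field of $R$. Here $b_{w,w}\neq0$, and all other terms have $l(u)<l(w)$. Let $h=\sum c_wg_w\neq 0$, and take $w$ of maximal length with $g_w\neq0$. The coefficient of ${}^w\!f$ in $f\cdot h$ is $b_{w,w}g_w\neq0$. The maps $\lambda\mapsto e^{u\lambda}$, $u\in W$, are distinct characters of $X$, so are linearly independent over the fraction field. Hence $h$ does not act by zero. \qed
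\enddemo

From now on we identify $h\in\aff$ with the operator $f\mapsto f\cdot h$ on $R$.

\head
3. Definition of $K^{T\times\cstar}(\Lambda)$
\endhead

3.1

All sheaves are $T\times\cstar$-equivariant, and all functors are derived. The group $\cstar$ dilates the fibres of cotangent bundles and acts trivially on their bases. We identify $R$ with the representation ring of $T\times\cstar$ as follows: $e^\lambda$ is the fibre of $\CO(\lambda)$ at the base point $\flag_1$, and $q$ is the character of $\cstar$ on functions linear along the cotangent fibres.

For $L$ closed in $V$, let $K(V,L)$ be the Grothendieck group of coherent sheaves on $V$ supported on $L$. It is an $R$-module, equal to $K(L)$ by d\'evissage. Besides the projection formula, and base change in a cartesian square where one of the two given maps is flat, we use two facts \cite{T}, \cite{CG, Ch.~5}.

(K1) For $L'$ closed in $L$, the sequence $K(L')\to K(L)\to K(L-L')\to0$ is exact.

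(K2) If $L$ is a vector bundle over a representation, $K(L)$ is free of rank one over $R$, with basis $\CO_L$.

Let $\phi:M\to N$ be a smooth $T$-map of smooth varieties. It gives a correspondence
$$ T^*M @<\iota<< D=M\times_NT^*N @>\beta>> T^*N, $$
with $\iota$ a closed immersion and $\beta$ smooth. Put
$$\phi_+=\beta_*\iota^*,\qquad \phi^+=\iota_*\beta^*.$$
We apply $\phi_+$ only to classes supported over a closed subvariety of $M$ which is proper over $N$. Both maps are $R$-linear, and commute with restriction over open subsets of $N$.

Write $z$ for any zero section. For $S$ smooth, closed and $T$-stable in $M$, write $[S]$ for the class of the structure sheaf of the conormal bundle $T^*_SM$.

\proclaim{Lemma 3.2} The following hold in $K$-theory with supports.

i) If $\phi|_S$ is a closed immersion, then $\phi_+[S]=[\phi(S)]$.

ii) $\phi^+[S']=[\phi^{-1}S']$ for $S'$ smooth, closed and $T$-stable in $N$.

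iii) $z^*\phi_+=\phi_*z^*$.

iv) If $\phi$ has relative dimension one and relative canonical bundle $\omega$, then $z^*\phi^+=(1-q\omega^{-1})\,\phi^*z^*$.
\endproclaim
\demo{Proof}
i) As $d\phi$ is injective on $TS$, the subbundles $T^*_SM$ and $D|_S$ span $T^*M|_S$. So $T^*_SM$ meets $D$ transversally. The intersection is $S\times_NT^*_{\phi(S)}N$, which $\beta$ maps isomorphically onto $T^*_{\phi(S)}N$.

ii) The map $\beta$ is flat, and $\iota$ identifies $\beta^{-1}T^*_{S'}N$ with $T^*_{\phi^{-1}S'}M$.

iii) The preimage under $\beta$ of the zero section of $T^*N$ is the zero section of $D$. Apply base change.

iv) Here $D$ is a divisor, cut out by the linear functions given by vertical tangent vectors. Its conormal bundle is therefore $q\omega^{-1}$, and the Koszul resolution gives $\iota^*\iota_*=1-q\omega^{-1}$. Now restrict to the zero section, which lies in $D$. \qed
\enddemo

3.3

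Let $M$ be a model for $F$. Put
$$ \Lambda_F=\bigsqcup_{w\in F}T^*_{\flag_w}M,\qquad K_F(M)=K(T^*M,\Lambda_F). $$
The set $\Lambda_F$ is closed, as it consists of the covectors over $\flag_F$ which kill the vector fields of the $B$-action on $\flag_F$.

Let $p:M\to M'$ be a transition map. If $p^*\xi$ is conormal to a cell then so is $\xi$, so we get $p_+:K_F(M)\to K_F(M')$. For fixed $Y$ this is the map $I^a_b$ of \cite{GG, 3.2}, and for fixed $a$ it is excision.

We will see in 4.5 that all the $p_+$ are isomorphisms. The group $K^{T\times\cstar}(\Lambda)$ is obtained by using them to identify the groups $K_F(M)$ for the various $M$, and taking the direct limit over $F$.

\head
4. Action of $\aff$ on $K^{T\times\cstar}(\Lambda)$
\endhead

4.1

Let $M$ be a model for $F$. Let $\delta=[\flag_1]\in K_F(M)$ be the structure sheaf of the cotangent fibre at the base point; this is the class $\barC'_1$ of \cite{GG}. Let $\Theta_\lambda$ be the operator of tensoring with the pullback of $\CO(\lambda)$. If $Fs=F$ and $M$ is $s$-stable, with $\bold P^1$-bundle $r:M\to N$, put
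$$ \barC_s\,x=-\,\omega\otimes r^+r_+x. $$
This preserves $K_F(M)$. Indeed, by 1.2(c), $r^*\xi$ is conormal to $\flag_u$ just when $\xi$ is conormal to $r(\flag_u)=r(\flag_{us})$, and this condition is the same at all points of a fibre of $r$.

The operator in \cite{GG, 4.1} is given by the conormal bundle to $M\times_NM$ in $M\times M$, twisted by the relative canonical bundle of the first projection and shifted by one. That conormal bundle is $D\times_{T^*N}D$, up to the action of $-1\in\cstar$ on one factor, and the twist is $\omega$ pulled back from the second factor. So by base change their operator is $\barC_s$.

For $f=\sum a_\lambda e^\lambda\in R$, with $a_\lambda\in A$, write $\CO(f)=\sum a_\lambda\CO(\lambda)\in K(M)$. The next lemma is Demazure's.

\proclaim{Lemma 4.2} On an $s$-stable model, $r^*r_*\CO(f)=\CO(\Delta_sf)$.
\endproclaim
\demo{Proof}
Let $L=\CO(\lambda)$ and $n=\langle\lambda,\alpha^\vee\rangle$. As $\omega=\CO(-\alpha)$, we must show that $r^*r_*L$ is $L$ times the Laurent polynomial $(1-\omega^{n+1})/(1-\omega)$.

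If $n\geq0$, the fibre of $r^*r_*L$ at $m$ is the space of sections of $L$ on the projective line through $m$. Filtering by order of vanishing at $m$ gives $L(1+\omega+\dots+\omega^n)$. If $n=-1$, both sides vanish. If $n\leq-2$, Serre duality and the first case give
$$r^*r_*L=-\bigl(r^*r_*(L^{-1}\omega)\bigr)^\vee=-L(\omega^{-1}+\dots+\omega^{n+1}). \qed$$
\enddemo

For $x\in K_F(M)$, the class $z^*x$ is supported on the projective variety $\flag_F$. So we can define an $A$-linear operator $\Phi(x)$ on $R$ by the equivariant Euler characteristic
$$ \Phi(x)(f)=\chi\bigl(M,\;z^*x\otimes\CO(f)\bigr). $$
It does not change when $F$ is enlarged, and $\Phi(gx)(f)=g\,\Phi(x)(f)$ for $g\in R$.

\proclaim{Proposition 4.3} We have $\Phi(\delta)=1$, and $\Phi(p_+x)=\Phi(x)$ for every transition map $p$. Moreover
$$ \Phi(\Theta_\lambda x)(f)=\Phi(x)(f\cdot e^\lambda),\qquad
\Phi(\barC_sx)(f)=\Phi(x)(f\cdot C_s). $$
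\endproclaim
\demo{Proof}
The class $z^*\delta$ is the skyscraper sheaf at the base point, so $\Phi(\delta)(f)=f$. The claim for $p_+$ is 3.2(iii) and the projection formula. The claim for $\Theta_\lambda$ is immediate.

By 3.2(iii) and (iv), $z^*\barC_sx=(q-\omega)\,r^*r_*z^*x$. Put $y=z^*x$ and $g=(q-e^{-\alpha})f$. The projection formula, used twice, gives
$$ \Phi(\barC_sx)(f)=\chi\bigl(r^*r_*y\otimes\CO(g)\bigr)
=\chi\bigl(r_*y\otimes r_*\CO(g)\bigr)
=\chi\bigl(y\otimes r^*r_*\CO(g)\bigr). $$
By 4.2 this is $\Phi(x)(\Delta_sg)$, and $\Delta_sg=f\cdot C_s$ by (2). \qed
\enddemo

Write $\leq w$ for the ideal $\{u\mid u\leq w\}$, and $\flag_{<w}$ for the union of the cells $\flag_u$ with $u<w$. Call $x\in K_{\leq w}(M)$ {\it monic} if its restriction to the open piece $T^*_{\flag_w}M$ generates the $R$-module $K(T^*_{\flag_w}M)$. By (K2), this means that $x$ is a unit of $R$ times $[\flag_w]$ away from $\flag_{<w}$.

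\proclaim{Proposition 4.4} For every $w\in W$ and every model $M$ for $\leq w$, there is a monic class $x_w\in K_{\leq w}(M)$ with $\Phi(x_w)=c_w$.
\endproclaim
\demo{Proof}
We induct on $l(w)$, starting with $x_1=\delta$. Let $w=vs$ be the factorisation chosen in 2.1. The ideal $\leq w$ consists of the elements $u$ and $us$ with $u\leq v$, so it is stable under $s$.

A transition map $p_+$ preserves $\Phi$, by 4.3. It also preserves monic classes, by 3.2(i) applied over the complement of $\flag_{<w}$ in the target. So by 1.3 we may assume that $M$ is $s$-stable, with bundle $r:M\to N$.

Put $x_w=\barC_sx_v$. By 4.3, $\Phi(x_w)=C_sc_v=c_w$. To see that $x_w$ is monic, remove $r(\flag_{<v})$ from $N$, and its preimage from $M$. By 1.2(c), what remains of $\flag_{\leq w}$ is $\flag_v\sqcup\flag_w=r^{-1}r(\flag_v)$, and $r|_{\flag_v}$ is now a closed immersion. On this open set $x_v=g[\flag_v]$ for a unit $g$, so 3.2(i) and (ii) give
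$$ r^+r_+x_v=g\,[\,r^{-1}r(\flag_v)\,]. $$
Removing $\flag_v$ as well leaves $g[\flag_w]$. Finally, tensoring with $-\omega$ is an automorphism of the $R$-module $K(T^*_{\flag_w}M)$, so it takes generators to generators. \qed
\enddemo

\proclaim{Theorem 4.5} The maps $p_+$ are isomorphisms, and the operators $\Theta_\lambda$ and $\barC_s$ pass to $K^{T\times\cstar}(\Lambda)$. They define an action of $\aff$, in which $e^\lambda$ acts by $\Theta_\lambda$ and $T_s$ by $\barC_s-1$. The map
$$\aff\to K^{T\times\cstar}(\Lambda),\qquad h\mapsto h.\delta,$$
is an isomorphism, with inverse $\Phi$.
\endproclaim
\demo{Proof}
Let $M$ be a model for $F$. The classes $x_w$, $w\in F$, span $K_F(M)$ over $R$. This is clear from (K2) if $F=\{1\}$. Otherwise take $w$ maximal in $F$. By (K1) the sequence
$$ K_{F-\{w\}}(M)\to K_F(M)\to K(T^*_{\flag_w}M)\to0 $$
is exact, and $x_w$ maps to a generator of the last group. So the claim follows by induction on $|F|$.

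For $g_w\in R$ we have
$$ \Phi\Bigl(\sum_{w\in F} g_wx_w\Bigr)(f)=\sum_{w\in F} g_w\,(f\cdot c_w)=f\cdot\sum_{w\in F} c_wg_w. $$
By 2.2, this operator vanishes only if every $g_w$ does. Hence
$$ \Phi:K_F(M) @>\sim>> \bigoplus_{w\in F}c_wR\subset\aff. \tag3$$

The right side of (3) does not depend on $M$. By 4.3, the isomorphisms (3) turn each $p_+$ into the identity, and they turn the maps enlarging $F$ into the inclusions. So the $p_+$ are isomorphisms, and in the limit $\Phi$ is an isomorphism from $K^{T\times\cstar}(\Lambda)$ onto $\aff$.

Again by 4.3, on every model where they are defined, (3) turns $\Theta_\lambda$ and $\barC_s$ into left multiplication by $e^\lambda$ and $C_s$. Every ideal $F$ lies in the $s$-stable ideal $F\cup Fs$. So these operators pass to the limit, and there they are the left regular action of $\aff$. As $\Phi(\delta)=1$, we get $\Phi(h.\delta)=h$. \qed
\enddemo

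\head
5. Complements
\endhead

The proof gives a little more than was asked. Since $\Phi$ factors through $z^*$, a class on $\Lambda$ is determined by its restriction to the zero section. The representation ring of $T\times\cstar$ acts on $K^{T\times\cstar}(\Lambda)$ by right multiplication by $R\subset\aff$. And the operators $\Phi(x)$ are closed under composition, which gives the product of $\aff$ a description in terms of Euler characteristics.

We have not compared this product with the convolution of \cite{VV}, nor identified the classes of Hodge modules in \cite{GG, 4.2} with the Kazhdan-Lusztig basis. Neither is part of the theorem, and neither is needed to prove it.

\Refs
\widestnumber\key{AMSS}

\ref\key AMSS \by P. Aluffi, L. C. Mihalcea, J. Sch\"urmann and C. Su
\paper Motivic Chern classes of Schubert cells, Hecke algebras, and applications to Casselman's problem \paperinfo arXiv:1902.10101\endref

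\ref\key C \by I. Cherednik \paper Double affine Hecke algebras, Knizhnik-Zamolodchikov equations, and Macdonald's operators \jour Internat. Math. Res. Notices \yr 1992 \pages 171--180\endref

\ref\key CG \by N. Chriss and V. Ginzburg \book Representation theory and complex geometry \publ Birkh\"auser \yr 1997\endref

\ref\key Cr \by D. Cri\c san \paper Convolution algebras associated to representations \paperinfo arXiv:2606.19783\endref

\ref\key D \by M. Demazure \paper D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees \jour Ann. Sci. \'Ecole Norm. Sup. \vol 7 \yr 1974 \pages 53--88\endref

\ref\key GG \by H. Garland and I. Grojnowski \paper ``Affine'' Hecke algebras associated to Kac-Moody groups \paperinfo arXiv:q-alg/9508019\endref

\ref\key K \by M. Kashiwara \paper The flag manifold of Kac-Moody Lie algebra \inbook Algebraic analysis, geometry, and number theory \publ Johns Hopkins Univ. Press \yr 1989 \pages 161--190\endref

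\ref\key KK \by B. Kostant and S. Kumar \paper $T$-equivariant $K$-theory of generalized flag varieties \jour J. Differential Geom. \vol 32 \yr 1990 \pages 549--603\endref

\ref\key KL \by D. Kazhdan and G. Lusztig \paper Proof of the Deligne-Langlands conjecture for Hecke algebras \jour Invent. Math. \vol 87 \yr 1987 \pages 153--215\endref

\ref\key KS \by M. Kashiwara and M. Shimozono \paper Equivariant $K$-theory of affine flag manifolds and affine Grothendieck polynomials \paperinfo arXiv:math/0601563\endref

\ref\key KT1 \by M. Kashiwara and T. Tanisaki \paper Kazhdan-Lusztig conjecture for affine Lie algebras with negative level \jour Duke Math. J. \vol 77 \yr 1995 \pages 21--62\endref

\ref\key KT2 \by M. Kashiwara and T. Tanisaki \paper Parabolic Kazhdan-Lusztig polynomials and Schubert varieties \paperinfo arXiv:math/9908153\endref

\ref\key L \by G. Lusztig \paper Equivariant $K$-theory and representations of Hecke algebras \jour Proc. Amer. Math. Soc. \vol 94 \yr 1985 \pages 337--342\endref

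\ref\key T \by R. W. Thomason \paper Algebraic $K$-theory of group scheme actions \inbook Algebraic topology and algebraic $K$-theory, Ann. of Math. Studies 113 \yr 1987 \pages 539--563\endref

\ref\key TT \by R. W. Thomason and T. Trobaugh \paper Higher algebraic $K$-theory of schemes and of derived categories \inbook The Grothendieck Festschrift III \publ Birkh\"auser \yr 1990 \pages 247--435\endref

\ref\key V \by E. Vasserot \paper Induced and simple modules of double affine Hecke algebras \paperinfo arXiv:math/0207127\endref

\ref\key VV \by M. Varagnolo and E. Vasserot \paper Double affine Hecke algebras and affine flag manifolds, I \paperinfo arXiv:0911.5328\endref

\endRefs
\enddocument
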